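# Some Siegel sixfolds with a Calabi–Yau model

Claude

*Autonomous unpublished manuscript*

## Introduction

We show that Siegel modular varieties with a Calabi–Yau model exist in genus three. A Calabi–Yau manifold is here a smooth complex projective variety $X$ with trivial canonical bundle and $H^i(X,\mathcal O)=0$ for $0<i<\dim X$. A model of a variety is a variety birational to it.

The first Siegel threefold with such a model was found by Barth and Nieto [BN], see also [GH]. Many more were constructed from theta constants by Freitag and Salvati Manni [FS1], [FS2], following Gritsenko's question of which modular groups have this property. The notion is formulated for every genus in [FS3], VI.4, but no example of genus greater than two seems to be known. Related varieties of Kodaira dimension zero are Gritsenko's orthogonal modular varieties [Gr] and, by a recent preprint of Wang [Wa], the moduli space $\mathcal A_6$, which has no holomorphic form of top degree.

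The method of [FS1] cannot work in higher genus. There the Calabi–Yau manifold is a desingularization of the Satake compactification, and the zeros of a cusp form of weight three are absorbed by the ramification divisor. For $g\ge3$ there is no ramification divisor, while a cusp form of weight $g+1$ always has zeros. So the whole zero divisor, which is ample on the Satake compactification, has to be contracted. We will see that this can happen for components of the hyperelliptic locus.

**Theorem.** *The principal congruence subgroup $\Gamma_3[2]$ has two subgroups of index two, not conjugate in the full modular group, whose Siegel sixfolds have a Calabi–Yau model. Their fields of modular functions are given by the equations*
$$w^2=\prod_{k=1}^3x_ky_k(x_k-1)(y_k-1)(x_k-y_k)$$
*and, as a double cover of $P^6=P(\mathbb C^8/\mathbb C(1,\dots,1))$,*
$$w^2=\prod_{i,j=1}^2(\alpha_i-\beta_j)(\alpha_i-\xi_j)(\beta_i-\eta_j)\cdot(\xi_1-\eta_1)(\xi_2-\eta_2).$$

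The first manifold is rigid and has Picard number $360$. Its Calabi–Yau form is the product of the six theta constants which vanish on $\mathbb H_1\times\mathbb H_2$, one of them taken three times. Both examples come out of a classification.

**Theorem.** *Let $F$ be a cusp form of weight four for $\Gamma_3[2]$ with a character $\chi$, whose zeros lie in the closure of the hyperelliptic locus. Then $\mathbb H_3/\ker\chi$ has Kodaira dimension zero if and only if $\chi$ is quadratic. Up to constant factors and the action of the full modular group there are exactly six such forms with a quadratic character.*

The same method shows that hyperkähler manifolds of dimension greater than two occur as models of irreducible modular varieties. Let $S$ be the K3 surface which is the double plane branched along the six lines through four general points. It is one of Vinberg's two "most algebraic" K3 surfaces [Vi].

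**Theorem.** *The Hilbert scheme $S^{[2]}$ is birational to an arithmetic quotient of the Hermitian half plane of degree two. The Hilbert scheme $S^{[3]}$ is birational to an arithmetic quotient of the six-dimensional ball.*

Our main tool is classical. It is the description of plane quartics with level two structure by seven points in the plane (Aronhold, Coble, see [DO], [GS]), together with Frobenius' derivative formula. For the desingularization we use the admissible blow-ups of Cynk and Hulek [CH].

We do not determine all groups of genus three with a Calabi–Yau model, and for four of the six forms we leave open whether a smooth one exists. For subgroups of the full modular group, the existence question now remains open only in genus four and five. For $g\ge7$ all of them give varieties of general type [Mu]. For $g=6$ the bicanonical form of [DSS] would be the square of the Calabi–Yau form. The latter would then be a cusp form of weight seven for the full modular group, since this group is perfect, and there is no such form [CT].

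## 1. The Siegel modular group of genus three

Let $\Gamma_3=\mathrm{Sp}(3,\mathbb Z)$ be the Siegel modular group, acting on $\mathbb H_3$. We write $K(\Gamma)$ for the field of modular functions of a group $\Gamma$, and $dZ$ for the wedge product of the six $dz_{ij}$. If $F$ is a cusp form of weight four for $\Gamma$, then $F\,dZ$ is holomorphic on every smooth projective model of $\mathbb H_3/\Gamma$ ([Fr], III.2.6). The sign $\doteq$ means equality up to a non-zero constant factor.

**Theta characteristics in genus three**

Let $V=\mathbb F_2^6$ with its symplectic form $\langle\ ,\ \rangle$. We identify a characteristic $\binom ab$ with the quadratic form
$$q(x,y)={}^txy+{}^tax+{}^tby$$
on $V$. There are $36$ even forms, and each takes the value $1$ at $28$ vectors. If $q$ is even, then $q+\langle u,\cdot\rangle$ is even if and only if $q(u)=0$. Up to the usual factors, $\Gamma_3$ permutes the theta constants $\vartheta[q]$ as $\mathrm{Sp}(V)=\Gamma_3/\Gamma_3[2]$ permutes the even forms.

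For a product $F=\prod\vartheta[q_\nu]$ of even theta constants, repetitions allowed, we put
$$n_v=n_v(F)=\#\{\nu;\ q_\nu(v)=1\}.$$
By a *theta product* we mean such a product with eight factors. It is a modular form of weight four for $\Gamma_3[2]$ with a character $\chi_F$. We denote the kernel by $\Gamma_F$. The sum $q_1+\dots+q_8$ is a linear form $\langle s,\cdot\rangle$, and we call $s\in V$ the *sum* of $F$. Thus $n_v\equiv\langle s,v\rangle\bmod2$.

**1.1 Lemma.** *A theta product is a cusp form if and only if $n_v>0$ for all $v\ne0$.*

*Proof.* Siegel's $\Phi$-operator is multiplicative. It annihilates $\vartheta[q]$ exactly when $a_3=1$, that is, when $q$ has the value $1$ at the third basis vector. The group $\mathrm{Sp}(V)$ is transitive on the non-zero vectors. ∎

**1.2 Proposition.** *There are at most six $\Gamma_3$-orbits of cuspidal theta products with sum zero.*

*Proof.* Consider the subspace
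$$W=\{v\in V;\ q_1(v)=\dots=q_8(v)\}.$$
The $q_\nu$ span an affine space of dimension $6-\dim W$. By 1.1 they take the value $1$ at every non-zero vector of $W$. A quadratic form in three variables over $\mathbb F_2$ has a non-trivial zero, so $\dim W\le2$.

We will use some standard facts from genus two. The group $\mathrm{Sp}(2,\mathbb F_2)$ is the full permutation group of the six odd forms. The only affine relation between these is that their sum is zero. The ten even forms also have sum zero. The quadruples of distinct even forms with sum zero are the $15$ syzygetic quadruples, and they correspond equivariantly to the partitions of the odd forms into three pairs.

*First case, $\dim W=2$.* Then $V=W\oplus W^\perp$, and the restrictions of the $q_\nu$ to $W^\perp$ are odd forms of genus two. At least five different ones occur, and the six multiplicities have the same parity. Hence the multiplicities are $3,1,1,1,1,1$. This gives one orbit.

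*Second case, $W=\{0,w\}$ and $q_7=q_8$.* Then $q_1+\dots+q_6=0$. These six forms must span an affine space of dimension four, so they are distinct. They agree on a plane $W'\supset W$.

Suppose that $W'$ is isotropic. Then it contains a vector $z\neq0$ with $q_1(z)=0$. The form $q_1$ descends to the three-dimensional space $W'^\perp/\langle z\rangle$, where it has exactly four zeros because $q_1(w)=1$. Write $q_\nu=q_1+\langle u_\nu,\cdot\rangle$. The images of $u_1,\dots,u_6$ are among these zeros and span the space affinely. So the four zeros are affinely independent and all occur. Since $\sum u_\nu=0$, each occurs an even number of times. This is impossible with six vectors.

Hence $V=W'\oplus W'^\perp$. There are two forms on $W'$ with value $1$ at $w$, one odd and one even. One is the common restriction of $q_1,\dots,q_6$, and the other is the restriction of $q_7$. On $W'^\perp$ we therefore find either the six odd forms together with one even form, or the complement of a syzygetic quadruple together with one odd form. Each possibility gives one orbit.

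*Third case, $\dim W=1$ and the $q_\nu$ are distinct.* The space of affine relations has dimension two. So the $q_\nu$ form two affine planes, with directions $N_1,N_2\subset V$ and $N_1\cap N_2=0$. The forms of the $i$-th plane vanish on $N_i$, since all of them are even. Thus $N_i$ is isotropic. As $N_1\oplus N_2$ is not isotropic, there are bases $x_i,z_i$ of $N_i$ with
$$\langle x_1,x_2\rangle=1,\qquad\langle x_1,z_2\rangle=\langle z_1,x_2\rangle=0.$$
Choose $q$ in the first plane and $q'=q+\langle u,\cdot\rangle$ in the second with $q(x_2)=q'(x_1)=0$. Then $W^\perp=N_1\oplus N_2\oplus\langle u\rangle$, $q(u)=0$ and $\langle u,x_i\rangle=0$.

If $\langle z_1,z_2\rangle=1$, we can also arrange $q(z_2)=q'(z_1)=0$. Then $u\in W$, contradicting $q(u)=0$. So $\langle z_1,z_2\rangle=0$. The $z_i$ do not lie in $W$, because $q(z_1)=q'(z_2)=0$. Hence $\langle u,z_i\rangle=1$, and $q(z_2)=1$. Now $q$ is completely known in the basis $x_1,z_1,x_2,z_2,u$ of $W^\perp$. By Witt's theorem there is one orbit.

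*Fourth case, $W=0$.* Let $E$ be the vector space of even subsets of $\{1,\dots,8\}$. The map $v\mapsto A(v)=\{\nu;\ q_\nu(v)=1\}$ identifies $V$ with $E$ modulo complements. Put $\varepsilon(A)=0$ if $A$ is of the form $A(v)$, and $\varepsilon(A)=1$ if its complement is. Then $\varepsilon$ is a quadratic form on $E$ whose polar form is the pull-back of $\langle\ ,\ \rangle$, and $\varepsilon$ determines the orbit.

Join $i$ and $j$ by an edge if $\varepsilon(\{i,j\})=1$. A quadratic form on $E$ is determined by its values on pairs, so $\varepsilon(A)$ is the parity of the number of edges in $A$. This graph has three properties.

- All degrees have the same parity, because $\varepsilon$ differs on a set and its complement.
- No two vertices have the same neighbours, because $\langle\ ,\ \rangle$ is non-degenerate.
- The number $e$ of edges is seven. Indeed $n_v=6$ for an edge, $n_v=2$ for any other pair, and $n_v=4$ for the remaining $35$ vectors. So $8\cdot28=\sum n_v=196+4e$.

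If the degrees are even, the edges form a $7$-cycle, or a triangle and a $4$-cycle. In the latter case there are two isolated vertices or the $4$-cycle is a component, and both are excluded.

If the degrees are odd, then $\sum(\deg-1)=6$, so at most three vertices are not leaves. Each of these is adjacent to at most one leaf. Hence they form a triangle with one leaf at each corner, and the last two vertices are joined to each other.

So there are at most two orbits in this case. The automorphism groups of their graphs have orders $14$ and $12$. ∎

## 2. Seven points in the plane

We fix an Aronhold set of odd characteristics $q_0+\langle v_i,\cdot\rangle$, $1\le i\le7$. Here $q_0$ is even, and
$$q_0(v_i)=1,\qquad\langle v_i,v_j\rangle=1\quad(i\ne j),\qquad v_1+\dots+v_7=0.$$
For $T\subset\{1,\dots,7\}$ put $v_T=\sum_{i\in T}v_i$. The non-zero vectors of $V$ are the $v_T$ with $1\le|T|\le3$. The even forms are $q_0$ and the $35$ forms $q_I=q_0+\langle v_I,\cdot\rangle$ with $|I|=4$. One has
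$$q_0(v_T)=\begin{cases}1&|T|=1,2,\\0&|T|=3,\end{cases}\qquad q_I(v_T)=q_0(v_T)+|I\cap T|.\tag{1}$$
We write $\vartheta_0,\vartheta_I$ for the theta constants and $P=\prod_I\vartheta_I$.

Let $g_i(Z)\in\mathbb C^3$ be the gradients at the origin of the seven odd theta functions. We define the *brackets* $[ijk]=\det(g_i,g_j,g_k)$. Let $Q_i$ be the determinant whose vanishing says that the six $g_j$, $j\neq i$, lie on a conic. It is a polynomial of degree four in the brackets.

Let $\mathbb H_3^0$ be the set where no theta constant vanishes. It consists of the period matrices of smooth plane quartics. On it the $g_i$ define points $p_i\in P^2$, which we normalize to
$$p_1=(1,0,0),\quad p_2=(0,1,0),\quad p_3=(0,0,1),\quad p_4=(1,1,1),\quad p_k=(x_k,y_k,1)\quad(k=5,6,7).$$
Let $M=(P^2)^3$ be the space of $(p_5,p_6,p_7)$. We need the following classical results.

**2.1 Theorem.**

1) *The map $\mathbb H_3^0\to M$ is locally biholomorphic. It identifies $\mathbb H_3^0/\Gamma_3[2]$ with the open set $M^0$ where no bracket and no $Q_i$ vanishes. In particular $K(\Gamma_3[2])=\mathbb C(M)$.*

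2) *Each theta constant vanishes to first order, and its zero set is irreducible modulo $\Gamma_3[2]$. These $36$ divisors are distinct, and their union is the closure of the hyperelliptic locus.*

3) *(Frobenius)* $\ [ijk]\doteq\vartheta_0\prod_{I\supset\{i,j,k\}}\vartheta_I$.

For 1) see [DO], Chapter IX, and [GS]. For 2) see [Ig1], [Ts]. For 3) see [Ig3] or [Gu], Theorem 7.1.

A modular form without zeros is constant by Koecher's principle. Hence 2) gives:

**2.2 Lemma.** *A modular form of weight $r/2$ for $\Gamma_3[2]$, with a multiplier system, which has no zero on $\mathbb H_3^0$ is a constant multiple of a product of $r$ theta constants.*

Consider on $(\mathbb C^3)^7$ the six-form
$$\Omega=\frac{\prod_{k=4}^7[12k][13k][23k]}{[123]^5}\ \bigwedge_{k=5}^7\frac{dx_k\wedge dy_k}{x_ky_k}.$$
Up to a constant it is the contraction of the Euclidean volume form with a basis of the vector fields of $\mathrm{SL}(3)\times(\mathbb C^*)^7$. (Both are invariant under $\mathrm{SL}(3)$ and have degree three in each $g_i$, and one compares them where $g_1,g_2,g_3$ are the unit vectors.) So $\Omega$ has polynomial coefficients and is symmetric in the seven vectors up to sign.

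**2.3 Proposition.** *On $\mathbb H_3$ one has*
$$Q_i\doteq\vartheta_0^5\prod_{I\not\ni i}\vartheta_I,\qquad\Omega\doteq\vartheta_0^8P\,dZ.$$
*The divisor $\vartheta_0=0$ dominates the locus in $M$ of seven points on a smooth conic. The divisor $\vartheta_{4567}=0$ dominates the locus where $p_4,\dots,p_7$ are distinct and collinear.*

*Proof.* By 2.1 and 2.2, $Q_7$ is a product of $20$ theta constants. It is divisible by $\vartheta_0^4$. If $\vartheta_I=0$, the four vectors $g_i$, $i\in I$, lie in a plane. So $Q_7$ is also divisible by the $15$ theta constants with $7\notin I$. The permutations of the Aronhold set are induced by $\Gamma_3$. Hence the remaining factor is invariant under $S_6$, and it must be $\vartheta_0$.

Write $\Omega=J\,dZ$. Then $J$ is a holomorphic modular form of weight $7\cdot\frac52+4=\frac{43}2$ without zeros on $\mathbb H_3^0$. So it is a product of $43$ theta constants.

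By Frobenius' formula the $x_k,y_k$ are holomorphic and non-zero at a general point of $\vartheta_0=0$ and of $\vartheta_{4567}=0$. By the same formula and the formula for $Q_i$, these two divisors are mapped into the two loci in the statement. Both loci are irreducible of dimension four. So the Jacobian determinant of the $x_k,y_k$ vanishes along both divisors. It follows that $J$ is divisible by $\vartheta_0^8$ and by $\vartheta_{4567}$, and by symmetry by all $\vartheta_I$. This accounts for all $43$ factors.

In particular the Jacobian determinant vanishes only to first order along our two divisors. So the differential has rank five at their general points, and its restriction to the divisor has rank at least four. This proves the last two assertions. ∎

We put $f_v=[ijk]$ for $v=v_{ijk}$ and $f_v=Q_i$ for $v=v_i$. Products of the $f_v$ are taken over these $42$ vectors.

**2.4 Proposition.** *If $F$ is a product of $8r$ even theta constants, then*
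$$\bigl(F\,(dZ)^r\bigr)^4\doteq\Omega^{4r}\prod f_v^{\,n_v(F)-4r}.$$
*The right-hand side has degree zero in each $g_i$.*

*Proof.* We claim that for every even $q$
$$\prod_{q(v)=1}f_v\doteq\vartheta_0^{31}P^3\,\vartheta[q]^4.$$
For $q_0$ the product is $Q_1\cdots Q_7\doteq\vartheta_0^{35}P^3$. For $q_{I'}$ it consists of $16$ brackets and three $Q_i$, so $\vartheta_0$ has exponent $31$. The brackets and the $Q_i$ contribute
$$4+3,\qquad1+2,\qquad2+1,\qquad3+0$$
to the exponent of $\vartheta_I$ when $|I\cap I'|=4,3,2,1$ respectively. This proves the claim.

The product of all $42$ factors is $\doteq\vartheta_0^{70}P^7$. The formula now follows from 2.3. The product in the claim has degree $12$ in each $g_i$, the full product has degree $27$, and $\Omega$ has degree $3$. This gives the last statement. ∎

So the right-hand side can be evaluated on the normalized points, where $\Omega=\pm dx_5\wedge\dots\wedge dy_7$. The four brackets with indices in $\{1,2,3,4\}$ become constants. The other $38$ of the $f_v$ define distinct prime divisors of $M$.

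## 3. Equations

Let $F$ be a cuspidal theta product and $\omega=F\,dZ$. The function
$$w=\frac{dx_5\wedge\dots\wedge dy_7}{\omega}$$
is meromorphic on $\mathbb H_3$ and transforms under $\Gamma_3[2]$ with $\chi_F^{-1}$. Hence
$$K(\Gamma_F)=\mathbb C(M)(w),\qquad w^4\doteq\prod f_v^{4-n_v}.$$
The character is not trivial, because the rational variety $M$ carries no holomorphic six-form. Its square is trivial if and only if $w^4$ is a square in $\mathbb C(M)$. This means that the $38$ relevant $n_v$ are even. These vectors span $V$, so we obtain:

**3.1 Lemma.** *The character $\chi_F$ is quadratic if and only if $F$ has sum zero. In this case $\mathbb H_3/\Gamma_F$ is birational to the double cover of $M$ given by*
$$w^2\doteq\Phi_F:=\prod f_v^{\,2-n_v/2},\qquad\text{and}\qquad\omega=\frac{dx_5\wedge\dots\wedge dy_7}w.$$

For a graph $G$ with six edges on $\{1,\dots,5\}$ let $e(ijk)$ be the number of edges within $\{i,j,k\}$, and put
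$$\Phi(G)=\prod_{ij\in G}[ij6][ij7]\prod_{i<j<k\le5}[ijk]^{\,2-e(ijk)}.$$

**3.2 Proposition.** *There are exactly six orbits of cuspidal theta products with sum zero. Representatives are*
$$\begin{aligned}
F_1&=\vartheta_0\,\vartheta_{1234}^3\,\vartheta_{1567}\vartheta_{2567}\vartheta_{3567}\vartheta_{4567},\\
F_2&=\vartheta_0\,\vartheta_{1234}\vartheta_{1235}\vartheta_{1245}\,\vartheta_{1567}\vartheta_{2467}\vartheta_{3467}\vartheta_{3567},\\
F_3&=\vartheta_0\,\vartheta_{1234}^2\vartheta_{1235}\,\vartheta_{1567}\vartheta_{2567}\vartheta_{3467}\vartheta_{4567},\\
F_4&=\vartheta_0\prod_{i\bmod7}\vartheta_{i,i+1,i+2,i+3},\\
F_5&=\vartheta_0\,\vartheta_{1235}\vartheta_{1236}\vartheta_{1237}\,\vartheta_{1467}\vartheta_{2457}\vartheta_{3456}\,\vartheta_{4567},\\
F_6&=\vartheta_{1234}\vartheta_{1235}\vartheta_{1236}\,\vartheta_{1456}\vartheta_{2456}\vartheta_{3456}\,\vartheta_{1237}^2.
\end{aligned}$$
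*The corresponding $\Phi_\nu=\Phi_{F_\nu}$ are, up to sign,*
$$\begin{aligned}
\Phi_1&=\Phi(\{12,13,23,14,24,34\}),\\
\Phi_2&=\Phi(\{12,13,23,14,25,45\}),\\
\Phi_3&=\Phi(\{12,13,23,14,24,35\}),\\
\Phi_4&=\prod_{i\bmod7}[i,i+1,i+4]\,[i,i+2,i+4],\\
\Phi_5&=[124][134][234][127][136][235]\\
&\qquad\cdot[145][156][157][246][256][267][347][357][367]\big/[123],\\
\Phi_6&=\frac{Q_1Q_2Q_3}{[123]^2[456]\,Q_7}\prod_{k=4}^6[12k][13k][23k].
\end{aligned}$$

*Proof.* The exponents are found by counting with (1). For $[ijk]$, the number $n_v$ counts the factors $\vartheta_I$ with $|I\cap\{i,j,k\}|$ odd. For $Q_i$, it counts the factors $\vartheta_0$ and $\vartheta_I$ with $i\notin I$. (A convenient check is the identity $\Phi_\nu F_\nu^2\doteq\vartheta_0^{16}P^2$.)

All exponents are integers not exceeding $1$. So the sum is zero, and $n_v>0$ for these $42$ vectors. For $v=v_{ij}$ we have $n_v>0$ in the first five cases because of the factor $\vartheta_0$. For $F_6$, every pair meets the index set of some factor in an even number of elements. So all six are cusp forms.

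By 1.2 it remains to see that they are inequivalent. The multiplicities of the factors separate $\{F_1\}$, $\{F_3,F_6\}$ and $\{F_2,F_4,F_5\}$.

The characteristics of any three simple factors of $F_6$ have an odd sum. Among those of $F_3$ we find $q_0+q_{1567}+q_{3467}=q_{1345}$, which is even.

For $F_2$ one has $n_v=8$ at $v=v_{67}$, whereas $n_v<8$ throughout for $F_4$ and $F_5$. So these two belong to the fourth case of 1.2. They are invariant under $(1234567)$ and $(123)(567)$ respectively, which gives automorphisms of order $7$ and $3$ of their graphs. Hence the graphs are different. ∎

## 4. The Kodaira dimension

Together with 2.2, 3.1 and 3.2, the following result proves the second theorem of the introduction.

**4.1 Theorem.** *Let $F$ be a cuspidal theta product. If its sum is zero, all plurigenera of $\mathbb H_3/\Gamma_F$ are one. Otherwise the second plurigenus is at least two.*

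*Proof for $F_1,\dots,F_5$.* The denominators of $\Phi_1,\dots,\Phi_5$ are constant on $M$. So $\Phi_\nu$ defines a reduced divisor of degree $(6,6,6)$. The double cover branched along it is normal and Gorenstein, and $\omega$ generates its dualizing sheaf. Since $F$ is a cusp form, $\omega$ stays holomorphic on a desingularization. Hence this double cover has canonical singularities and trivial canonical class, and all plurigenera are one.

*Proof for $F_6$.* Let $\varphi\,\omega^r$, $\varphi\in K(\Gamma_F)$, be holomorphic on a smooth projective model. Let $\psi\in\mathbb C(M)$ be the trace or the norm of $\varphi$. It is enough to show that $\psi$ is constant.

The form $\omega$ has no zero above a prime divisor of $M$ along which $\Phi_6$ has order $0$ or $1$. So $\psi$ has poles at most along $[456]=0$ and $Q_7=0$. These divisors do not involve $p_7$. Hence $\psi$ is regular, and so constant, on the general fibre of the projection $M\to(P^2)^2$ which forgets $p_7$. Thus $\psi$ is a function of $p_5,p_6$.

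By 2.3 the divisors $\vartheta_{4567}=0$ and $\vartheta_0=0$ dominate the divisors $[456]=0$ and $Q_7=0$ of $(P^2)^2$. But $\varphi F^r$ is holomorphic on $\mathbb H_3$, and neither $\vartheta_0$ nor $\vartheta_{4567}$ is a factor of $F_6$. So $\psi$ has no pole along these two divisors either, and it is constant.

*Proof for sum $s\ne0$.* Let $G$ be the product of the $16$ theta constants with $q(s)=1$. Then $n_s(G)=16$. If $\langle v,s\rangle=1$, then $n_v(G)=6$, the number of odd characteristics of genus two. For the other $v\ne0$ we have $n_v(G)=n_{v+s}(G)$ by symmetry, and both equal $8$ because $q(v)+q(v+s)=1$.

Put $\rho=G\,(dZ)^2$. By 2.4, $\rho^2$ is invariant under $\Gamma_3[2]$, and
$$(G/F^2)^2\doteq\prod f_v^{\,n_v(G)/2-n_v(F)}.$$
All exponents are even, since $n_v(F)\equiv\langle s,v\rangle$. So $G/F^2\in\mathbb C(M)$, and $\rho$ is invariant under $\Gamma_F$. It is not proportional to $\omega^2$, because $G$ has $16$ distinct factors. We have to show that $\rho$ is holomorphic on a smooth projective model.

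We use Igusa's desingularization of level four [Ig2]. It is smooth, its boundary has normal crossings, and the boundary components are equivalent under $\Gamma_3$. Let $Y$ be its quotient by the elementary abelian $2$-group $\Gamma_3[2]/\pm\Gamma_3[4]$, and let $D$ be the reduced boundary of $Y$.

Locally $Y$ is the quotient of $\mathbb C^6$ by a group of sign changes. After dividing out the reflections, every non-trivial element changes at least two signs. So $Y$ has canonical singularities by the Reid–Tai criterion. The pair $(Y,D)$ is log canonical, being a quotient of a normal crossing pair with no ramification divisor outside the boundary.

At a general point of the standard boundary component, $t=e^{\pi iz_{33}}$ is a local equation of $D$. There $dZ$ has a simple pole, and $\vartheta[q]$ is divisible by $t^{a_3/4}$. Hence $\rho^2$ has order at least $n_v(G)/2-4\ge-1$ along the component which belongs to $v$. So $\rho^2$ is a section of $3K_Y+(K_Y+D)$. It therefore has at most simple poles on every desingularization of $Y$.

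Now take a prime divisor on a smooth model of $\mathbb H_3/\Gamma_F$, with ramification index $e$ over $\mathbb C(Y)$. The order of $\rho^2$ along it is at least $3e-4\ge-1$. This order is even, since $\rho$ is defined on that model. Hence $\rho$ is holomorphic. ∎

## 5. The Calabi–Yau models

Let $N$ be a smooth rational projective variety and $B\in|-2K_N|$ a reduced divisor. Following [CH], we call the blow-up of a smooth centre of codimension $c$ *admissible* if $B$ has generic multiplicity $2c-2$ or $2c-1$ along it. If $E$ is the exceptional divisor, the total transform of $B$ minus $(2c-2)E$ is again reduced and lies in $|-2K|$. The new double cover is birational to the old one.

**5.1 Lemma.** *If $B$ has simple normal crossings, the double cover of $N$ branched along $B$ has a Calabi–Yau model.*

*Proof.* Blowing up the intersection of two components is admissible. It separates them and preserves simple normal crossings. So we may assume that $B$ is smooth. Then the double cover $X$ is smooth and projective, $K_X$ is trivial, and
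$$H^i(X,\mathcal O)=H^i(N,\mathcal O)\oplus H^i(N,K_N)=0\qquad(0<i<\dim N).\qquad∎$$

Our main result is:

**5.2 Theorem.** *For $F=F_1$ and $F=F_2$ the Siegel sixfold $\mathbb H_3/\Gamma_F$ has a Calabi–Yau model.*

*Proof for $F_1$.* In the normalized coordinates
$$\Phi_1=\pm\prod_{k=5}^7x_ky_k(x_k-1)(y_k-1)(x_k-y_k).$$
Each factor describes the six lines through $p_1,\dots,p_4$. Blow up these four points, and then the $15$ nodes of the new branch curve. These blow-ups are admissible. We get a surface $\Sigma$ of Picard number $20$ with ten disjoint rational branch curves. Its double cover is the K3 surface $S$. On $\Sigma^3$ the branch divisor has simple normal crossings, and 5.1 applies.

*Proof for $F_2$.* We normalize the seven points differently. We put $p_1=(0,1,0)$ and $p_2=(1,0,0)$, and take the diagonal of the affine plane as the line $p_4p_5$. In affine coordinates let
$$p_3=(\alpha_1,\beta_1),\quad p_4=(\alpha_2,\alpha_2),\quad p_5=(\beta_2,\beta_2),\quad p_6=(\xi_1,\eta_1),\quad p_7=(\xi_2,\eta_2).$$
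These eight numbers are determined up to a common affine substitution, so they give a point of $P^6$. We have
$$\Phi_2=\frac{[135][234][345]}{[123]}\prod_{k=6,7}[12k][13k][23k][14k][25k][45k].$$
This is $\pm(\alpha_2-\beta_2)^2$ times the second polynomial of the introduction.

So $B$ consists of $14$ hyperplanes of $P^6$. They correspond to the edges of a graph whose vertices are the eight variables. It is the complete bipartite graph on
$$\{\alpha_1,\alpha_2,\eta_1,\eta_2\}\quad\text{and}\quad\{\beta_1,\beta_2,\xi_1,\xi_2\},$$
without the edges $\xi_1\eta_2$ and $\xi_2\eta_1$.

Call a proper subset $T$ of at least three vertices a *block* if the induced graph is $2$-connected. Let $L_T$ be the linear space where the variables of $T$ are equal. Its codimension is $c=|T|-1$, and the multiplicity of $B$ along it is the number $e$ of edges in $T$. The possibilities are:

| vertices on the two sides | $c$ | $e$ |
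|---|---|---|
| $2$ and $r$ | $r+1$ | $2r$ |
| $3$ and $3$ | $5$ | $7$, $8$ or $9$ |
| $3$ and $4$ | $6$ | $10$ or $11$ |

All these are admissible except $e=7$. This case consists of the four *ladders* $\{\alpha_i,\beta_j,\xi_1,\xi_2,\eta_1,\eta_2\}$. The only blocks properly contained in a ladder are its two *squares* $\{\alpha_i,\beta_j,\xi_k,\eta_k\}$, which share the edge $\alpha_i\beta_j$.

*First step.* We blow up the strict transforms of the $L_T$ in order of decreasing $|T|$, as in [DP], but we omit the ladders and their squares. (For related criteria see [CH], [IL].) At every stage the following description holds near each point.

> The variety is analytically a product of spaces $\mathbb C^T/\mathbb C$ and a space $\mathbb C^d$. Here $T$ runs over some blocks which have no edge in common and have not yet been treated. The branch divisor is the union of the edge hyperplanes in the factors $\mathbb C^T/\mathbb C$ and of some coordinate hyperplanes of $\mathbb C^d$. The strict transform of an untreated $L_{T'}$ passes through the point only if $T'$ lies in one of these $T$, and it is then defined by the equations of $T'$ in that factor.

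On $P^6$ this is the decomposition of the graph of vanishing edges into its $2$-connected components and bridges. When we come to $T$, all larger blocks containing it have been treated. So the centre is locally the origin of a factor $\mathbb C^T/\mathbb C$. It is smooth and admissible.

The blow-up replaces this factor, locally, by the product of a line and an open set of $P(\mathbb C^T/\mathbb C)$. The exceptional divisor is the origin of the line. In the projective space we again decompose the graph of vanishing edges, and only proper subsets of $T$ appear. So the description persists.

*Second step.* Now only ladders and their squares occur as factors. For each ladder we blow up the strict transform of its first square and then that of its second square. Where a square is itself a factor, the argument above applies. It remains to look above the origin of a ladder factor. There the branch divisor is
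$$t\cdot u_1u_2(t-u_1-u_2)\cdot v_1v_2(t-v_1-v_2)=0.$$

Blow up $t=u_1=u_2=0$. In a chart write $(t,u_1,u_2)=h\,(t',u_1',u_2')$, where $h$ is an equation of the exceptional divisor. The new branch divisor is
$$t'u_1'u_2'(t'-u_1'-u_2')\cdot v_1v_2(ht'-v_1-v_2)=0.$$
The first four factors are lines of $P^2$ in general position. Where $t'\ne0$, the differential of the last factor involves $dh$, so we have normal crossings. Where $t'=0$, at most one more of the four lines passes through the point. It is a coordinate hyperplane in a variable which occurs nowhere else, and we may ignore it.

The second centre is $t'=v_1=v_2=0$. It is smooth of codimension three and multiplicity four. Blowing it up gives
$$t''v_1''v_2''(ht''-v_1''-v_2'')=0,$$
where $(t'':v_1'':v_2'')\in P^2$. If $t''\neq0$, the differential of the last factor again involves $dh$. If $t''=0$, at most one of the other three factors vanishes, and it is transversal to $t''=0$.

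So the branch divisor has normal crossings everywhere. The local descriptions show that each of its components is smooth. Now 5.1 applies. ∎

The two groups are not conjugate in $\Gamma_3$. The conjugates of the translation $z_{33}\mapsto z_{33}+2$ which belong to $v$ multiply $F$ by $i^{n_v}$. By (1) this factor is $-1$ for $40$ vectors $v$ in the case of $F_1$, and for $24$ in the case of $F_2$. This completes the proof of the first theorem of the introduction.

The first manifold is of Borcea–Voisin type. It is a crepant resolution of $S^3/(\mathbb Z/2\mathbb Z)^2$, where the group acts by the covering involution on an even number of factors. The invariant cohomology of $S$ has the Hodge polynomial $A=1+20uv+u^2v^2$, and the anti-invariant part has $u^2+v^2$. Each of the three involutions fixes $100$ copies of $P^1\times P^1\times S$. The orbifold formula [Ya] gives
$$\sum h^{p,q}u^pv^q=A^3+300\,uv(1+uv)^2A+(u^2+v^2)^3.$$
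In particular $h^{1,1}=360$ and $h^{5,1}=0$, so the manifold is rigid.

## 6. Hyperkähler models

**6.1 Lemma.** *Let $\Lambda$ be an arithmetic group acting on a bounded symmetric domain $\mathcal D$. Every field $L$ of meromorphic functions on $\mathcal D$ which is a finite extension of $K(\Lambda)$ equals $K(\Lambda')$ for a subgroup $\Lambda'$ of finite index.*

*Proof.* The $\Lambda$-translates of $L$ generate a finite extension of $K(\Lambda)$ on which $\Lambda$ acts with fixed field $K(\Lambda)$. So this extension is Galois, and $\Lambda$ maps onto its Galois group. Let $\Lambda'$ be the subgroup which fixes $L$ elementwise. Its index is $[L:K(\Lambda)]$, and $L\subset K(\Lambda')$. Hence the two fields agree. ∎

As before we identify $(P^2)^n$ birationally with the space of $n+4$ ordered points of the plane modulo projective equivalence. For $n=2$ and $n=3$ there are a domain $\mathcal D$ and arithmetic groups $\Lambda_0\subset\Lambda$ such that $K(\Lambda_0)=\mathbb C((P^2)^n)$ and $K(\Lambda)$ is fixed by the permutations of the points. We need the following details.

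**Six points** ([MSY], [Ma], see also [HLTY], 2.3). Here $\mathcal D$ is the Hermitian half plane of degree two, and $\Lambda$ is the Hermitian modular group over $\mathbb Z[i]$, extended by transposition. The Satake compactification of $\mathcal D/\Lambda_0$ is the invariant-theoretic quotient $(P^2)^6/\!/\mathrm{SL}(3)$. The map to $P^9$ given by the ten products $[ijk][lmn]$ of complementary brackets is given on $\mathcal D$ by the squares of ten theta functions.

**Seven points** ([Ko1], [Ko2], §5). Here $\mathcal D$ is the six-dimensional ball, and $M^0=(\mathcal D-\mathcal H)/\Lambda_0$ for a union $\mathcal H$ of hyperplanes. The quotient $(\mathcal D-\mathcal H)/\Lambda$ is the moduli space of smooth plane quartics. The group $\Lambda_0$ contains the reflection of order two in each hyperplane of $\mathcal H$.

**6.2 Theorem.** *For $n=2$ and $n=3$ there is a subgroup $\Lambda'\subset\Lambda$ of finite index such that $\mathcal D/\Lambda'$ is birational to the hyperkähler manifold $S^{[n]}$.*

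*Proof.* For $5\le k\le n+4$ the function
$$\varphi_k=x_ky_k(x_k-1)(y_k-1)(x_k-y_k)$$
is a quotient of products of brackets. We claim that it has even order along every prime divisor of $\mathcal D$.

For $n=2$, its zeros and poles on $\mathcal D/\Lambda_0$ are divisors $[ijk]=0$. At a general point of such a divisor, $[ijk][lmn]$ is a local equation, and its pull-back to $\mathcal D$ is a square up to a unit.

For $n=3$, its zeros and poles lie in $\mathcal H$. A function invariant under a reflection of order two has even order along the mirror. This proves the claim.

Since $\mathcal D$ is simply connected, $\varphi_k$ has a meromorphic square root $w_k$ on $\mathcal D$. The $\varphi_k$ are independent modulo squares in $K(\Lambda_0)$. So the $w_k$ generate over $K(\Lambda_0)$ a copy of $\mathbb C(S^n)$. The field of invariants under the permutations of the factors is $\mathbb C(S^{[n]})$. It is a finite extension of $K(\Lambda)$, and 6.1 applies. ∎
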